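# A three-point proof that H-monotone maps on the Heisenberg group are locally bounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Calogero and Pini proved that a maximal H-monotone map defined on all of the Heisenberg group $\mathbb H^n$ is locally bounded. Their proof is measure-theoretic and takes several pages. We prove the theorem by adding three instances of the monotonicity inequality. The proof does not use maximality, and it applies at every interior point of an arbitrary domain. The same three-point inequality gives a bound in terms of $8n$ values of the map, and short proofs of upper semicontinuity and of the horizontal Minty theorem.

## 1. Introduction

Write points of $\mathbb H^n=\mathbb R^{2n}\times\mathbb R$ as $p=(z,t)$, with $z=(x,y)\in\mathbb R^n\times\mathbb R^n$, and put $\bar p=z$. Let $J(x,y)=(-y,x)$. This map is orthogonal and skew-symmetric, and $J^2=-I$. The group law is
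$$(z,t)\circ(z',t')=\bigl(z+z',\ t+t'-2\langle Jz,z'\rangle\bigr).$$
The last coordinate of $p^{-1}\circ p'$ is
$$h(p,p')=t'-t+2\langle Jz,z'\rangle ,$$
and the *horizontal plane* at $p$ is $H_p=\{p':h(p,p')=0\}$. These are the conventions of [1], where $\bar p$ is written $\xi_1(p)$ and $\mathbb R^{2n}$ is identified with the first layer $V_1$. The topology of $\mathbb H^n$ is the Euclidean one. Sums and scalar multiples of points are always taken in $\mathbb R^{2n+1}$.

A set-valued map $T:\mathbb H^n\rightrightarrows\mathbb R^{2n}$ is *H-monotone* if
$$\langle v-w,\ \bar p-\bar q\rangle\ge0\qquad\text{whenever } h(p,q)=0,\ v\in T(p),\ w\in T(q).$$
It is *maximal* if its graph is not properly contained in the graph of another H-monotone map. Its domain is $\operatorname{dom}T=\{p:T(p)\neq\emptyset\}$. It is *locally bounded at $p$* if $T(U)$ is bounded for some neighbourhood $U$ of $p$.

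### Previous results

Local boundedness of ordinary monotone operators in the interior of their domain is classical; see Rockafellar [6]. H-monotonicity was introduced by Calogero and Pini [3, 4]. It only compares horizontally related points, so the Euclidean proof does not apply directly. The main theorem of Balogh, Calogero and Pini is the following.

> **Theorem** ([1, Theorem 1.1]). A maximal H-monotone map with $\operatorname{dom}T=\mathbb H^n$ is locally bounded.

Their proof first bounds $T$ on vertical segments [1, Proposition 3.1]. That step uses a measurable selection, a decomposition into spherical sectors, a Jacobian computation in dimension $2n+1$, and the upper limit of a sequence of sets whose measures are bounded below. A second step, following an idea of Balogh and Rickly [2], passes from vertical segments to open sets. I know of no other proof.

### What is new

We give an elementary proof of the following statement, which contains the theorem above.

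**Theorem 1.** *Let $n\ge1$. Every H-monotone map $T:\mathbb H^n\rightrightarrows\mathbb R^{2n}$ is locally bounded at every interior point of $\operatorname{dom}T$.*

The complete proof is in Section 2. Apart from the definitions, it uses only the compactness of the unit sphere. It needs no measure theory and no preliminary bound on vertical segments.

When $\operatorname{dom}T=\mathbb H^n$, maximality could also be removed from the theorem of [1] by Zorn's lemma. The statement for general domains and the estimate in Section 3 are not in [1]. Section 4 reproves the two main applications in [1]. Neither Section 3 nor Section 4 is needed for Theorem 1.

## 2. Proof of Theorem 1

The function $h$ is antisymmetric and affine in each variable. This gives a formula for a point that is horizontally related to three given points.

**Lemma 2 (three-point inequality).** *Let $a,b,c\in\mathbb H^n$. Suppose that*
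$$\alpha=h(b,c),\qquad \beta=h(c,a),\qquad \gamma=h(a,b)$$
*are nonnegative and not all zero, and put*
$$q=\frac{\alpha a+\beta b+\gamma c}{\alpha+\beta+\gamma}.$$
*If $T$ is H-monotone and $T(q)\neq\emptyset$, then for all $v_a\in T(a)$, $v_b\in T(b)$, $v_c\in T(c)$,*
$$\alpha\langle v_a,\bar a-\bar q\rangle+\beta\langle v_b,\bar b-\bar q\rangle+\gamma\langle v_c,\bar c-\bar q\rangle\ \ge\ 0. \tag{1}$$

*Proof.* We have
$$(\alpha+\beta+\gamma)\,h(a,q)=\beta\,h(a,b)+\gamma\,h(a,c)=\beta\gamma-\gamma\beta=0 .$$
By cyclic symmetry, $h(b,q)=h(c,q)=0$ too. Pick $w\in T(q)$. H-monotonicity gives $\langle v_a,\bar a-\bar q\rangle\ge\langle w,\bar a-\bar q\rangle$, and likewise for $b$ and $c$. So the left side of (1) is at least
$$\bigl\langle w,\ \alpha(\bar a-\bar q)+\beta(\bar b-\bar q)+\gamma(\bar c-\bar q)\bigr\rangle=\langle w,0\rangle=0.\qquad\square$$

*Proof of Theorem 1.* Let $p_0$ be an interior point of the domain. For $r>0$, the homeomorphism $(z,t)\mapsto p_0\circ(rz,r^2t)$ multiplies $h$ by $r^2$ and the differences $\bar p-\bar q$ by $r$. Composing $T$ with it therefore preserves H-monotonicity. So we may assume that $p_0=0$ and that $\operatorname{dom}T$ contains the open Euclidean ball $B$ of radius $2$ about $0$.

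Suppose that $T$ is not locally bounded at $0$. Then there are $c_k\to0$ and $v_k\in T(c_k)$ with $|v_k|\to\infty$. Passing to a subsequence, we may assume $v_k/|v_k|\to u$, where $|u|=1$. Take the two points
$$a=(u-Ju,\ 1),\qquad b=(u+Ju,\ -1) \tag{2}$$
of $B$, and fix $v_a\in T(a)$ and $v_b\in T(b)$. The weights of the triple $a,b,c_k$ are
$$\alpha_k=h(b,c_k)\to1,\qquad \beta_k=h(c_k,a)\to1,\qquad \gamma=h(a,b)=-2+2|u+Ju|^2=2 .$$
The corresponding points $q_k$ thus tend to $(a+b)/4=(u/2,0)\in B$. For large $k$, Lemma 2 gives
$$2\langle v_k,\bar q_k-\bar c_k\rangle\ \le\ \alpha_k\langle v_a,\bar a-\bar q_k\rangle+\beta_k\langle v_b,\bar b-\bar q_k\rangle .$$
The right side is bounded. Dividing by $|v_k|$ and letting $k\to\infty$ gives $1=2\langle u,u/2\rangle\le0$, a contradiction. $\square$

**Remark.** The Euclidean proof compares $c_k$ with one fixed point lying in the direction $u$. In $\mathbb H^n$ the comparison point $q_k$ must move with $k$, and we have no bound on $T(q_k)$. Comparing $q_k$ also with the two fixed points $a$ and $b$ makes this unknown value cancel.

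The formula for $q$ is classical linear algebra: $(\alpha,\beta,\gamma)$ is the usual kernel vector of a skew-symmetric $3\times3$ matrix. For $n=1$, the point $q$ is the pole of the plane $abc$ under the null polarity $p\mapsto H_p$. Auxiliary points lying on two horizontal planes are used in [1, Lemma 2.1], in the proof of upper semicontinuity.

## 3. A bound by finitely many values

Let $E=\{\pm e_1,\dots,\pm e_{2n}\}$ be the signed standard basis of $\mathbb R^{2n}$. For $u\in E$, let $a_u,b_u$ be the points in (2), and let $F$ be the set of these $8n$ points. For $n=1$, they are the vertices of the cube $[-1,1]^3$. As above, $B$ is the open Euclidean ball of radius $2$ about $0$.

**Proposition 3.** *There is a neighbourhood $U$ of $0$, depending only on $n$, with the following property. Let $T$ be H-monotone with $B\subset\operatorname{dom}T$. Suppose that for each $p\in F$ the set $T(p)$ contains a vector of norm at most $M$. Then*
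$$|v|\le32\sqrt{2n}\,M\qquad\text{for all } v\in T(U).$$

*Proof.* For the triple $a_u,b_u,c$ we have $\gamma=2$. The quantities $\alpha,\beta,q$ are continuous in $c$ near $0$, with values $1,1,(u/2,0)$ at $c=0$. Choose a neighbourhood $U\subset B$ of $0$ such that, for all $c\in U$ and $u\in E$,
$$0<\alpha,\beta\le2,\qquad \Bigl|\bar q-\bar c-\frac u2\Bigr|\le\frac1{4\sqrt{2n}} .$$
Then $q\in B$ by convexity, so $|\bar a_u-\bar q|$ and $|\bar b_u-\bar q|$ are at most $4$.

Given $c\in U$ and $v\in T(c)$, choose $u\in E$ with $\langle v,u\rangle\ge|v|/\sqrt{2n}$. Apply (1) with $|v_a|,|v_b|\le M$ to get
$$\frac{|v|}{2\sqrt{2n}}\ \le\ 2\langle v,\bar q-\bar c\rangle\ \le\ 4M(\alpha+\beta)\ \le\ 16M.\qquad\square$$

## 4. Upper semicontinuity and Minty's theorem

The two statements in this section are due to Balogh, Calogero and Pini. We include proofs to show that they also follow quickly from Lemma 2.

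By definition, an H-monotone map $T$ is maximal exactly when, for every $p$,
$$T(p)=\bigl\{v:\ \langle w-v,\bar a-\bar p\rangle\ge0\ \text{ for all } a\in H_p,\ w\in T(a)\bigr\}. \tag{3}$$

**Corollary 4** ([1, Proposition 2.2 and Corollaries 2.1, 3.1]). *Let $T$ be maximal H-monotone with $\operatorname{dom}T=\mathbb H^n$. Then $T$ has compact convex values and closed graph, and is upper semicontinuous.*

*Proof.* The values are closed and convex by (3), and bounded by Theorem 1.

Let $c_k\to p$, $v_k\in T(c_k)$ and $v_k\to v$. We show that $v\in T(p)$. After a left translation we may take $p=0$. By (3), it suffices to prove $\langle w-v,z\rangle\ge0$ whenever $a=(z,0)$, $z\ne0$ and $w\in T(a)$.

Passing to a subsequence, choose $\sigma\in\{1,-1\}$ with $\sigma h(c_k,a)\ge0$ for all $k$. Put $b=(\sigma Jz,-\sigma|z|^2)$ and fix $v_b\in T(b)$. The weights of $a,b,c_k$ satisfy
$$\sigma\alpha_k\to|z|^2,\qquad 0\le\sigma\beta_k\to0,\qquad \sigma\gamma=|z|^2,$$
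so $q_k\to a/2$. For large $k$, apply Lemma 2 to $a,b,c_k$ if $\sigma=1$, and to $b,a,c_k$ if $\sigma=-1$. Interchanging $a$ and $b$ reverses the sign of the weight attached to each point and leaves $q_k$ unchanged. In both cases,
$$\sigma\alpha_k\langle w,z-\bar q_k\rangle+\sigma\beta_k\langle v_b,\bar b-\bar q_k\rangle+\sigma\gamma\langle v_k,\bar c_k-\bar q_k\rangle\ge0 .$$
In the limit, $\frac12|z|^2\langle w-v,z\rangle\ge0$. Hence the graph is closed.

If upper semicontinuity failed at $p$, there would be $c_k\to p$ and $v_k\in T(c_k)$ with $\operatorname{dist}(v_k,T(p))\ge\varepsilon>0$. By Theorem 1, a subsequence of $(v_k)$ converges. Its limit lies in $T(p)$ because the graph is closed, a contradiction. $\square$

For the last result we use Kakutani's theorem [5]: *if $K\subset\mathbb R^N$ is nonempty, compact and convex, and $\Phi:K\rightrightarrows K$ has closed graph and nonempty convex values, then $x\in\Phi(x)$ for some $x\in K$.* We apply it as in the standard proof of the Gale–Nikaido–Debreu lemma. This replaces the set-valued degree theory used in [1].

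**Corollary 5** ([1, Theorem 1.2]). *Let $T$ be H-monotone with $\operatorname{dom}T=\mathbb H^n$. Then $T$ is maximal if and only if, for every $p\in\mathbb H^n$ and $\lambda>0$,*
$$\bigcup_{a\in H_p}\bigl(\bar a+\lambda T(a)\bigr)=\mathbb R^{2n}.$$

*Proof.* Let $T$ be maximal. Fix $p$, $\lambda$ and $y\in\mathbb R^{2n}$, and put
$$G(z)=\bar p+z+\lambda T\bigl(p\circ(z,0)\bigr)-y .$$
We need a point $z$ with $0\in G(z)$. Fix $g_0\in G(0)$ and $R>|g_0|$. H-monotonicity gives $\langle g-g_0,z\rangle\ge|z|^2$ for $g\in G(z)$. Hence
$$\langle g,z\rangle>0\qquad\text{if } |z|=R \text{ and } g\in G(z). \tag{4}$$
Let $D=\{z:|z|\le R\}$. By Theorem 1 and compactness, $G(D)$ lies in a closed ball $D'$. By Corollary 4, Kakutani's theorem applies on $D\times D'$ to
$$\Phi(z,g)=\Bigl(\operatorname*{argmin}_{z'\in D}\,\langle g,z'\rangle\Bigr)\times G(z).$$
Let $(z,g)$ be a fixed point. If $g\neq0$, then $z=-Rg/|g|$, which contradicts (4). So $0\in G(z)$.

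The converse is the argument of [4]. Let $v$ belong to the right side of (3). Choose $a\in H_p$ and $w\in T(a)$ with $\bar a+w=\bar p+v$. Then
$$0\le\langle w-v,\bar a-\bar p\rangle=-|\bar a-\bar p|^2 .$$
Thus $\bar a=\bar p$, and $a\in H_p$ forces $a=p$. So $v=w\in T(p)$, which proves (3). $\square$

## References

Result numbers for [1] refer to its arXiv version.

[1] Z. M. Balogh, A. Calogero, R. Pini, *On the local boundedness of maximal H-monotone operators*, Nonlinear Anal. 148 (2017), 88–105. arXiv:1605.02485.

[2] Z. M. Balogh, M. Rickly, *Regularity of convex functions on Heisenberg groups*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 2 (2003), 847–868.

[3] A. Calogero, R. Pini, *c horizontal convexity on Carnot groups*, J. Convex Anal. 19 (2012). arXiv:1005.0975.

[4] A. Calogero, R. Pini, *On Minty's theorem in the Heisenberg group*, Nonlinear Anal. 104 (2014), 12–20. arXiv:1310.2397.

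[5] S. Kakutani, *A generalization of Brouwer's fixed point theorem*, Duke Math. J. 8 (1941), 457–459.

[6] R. T. Rockafellar, *Local boundedness of nonlinear, monotone operators*, Michigan Math. J. 16 (1969), 397–407.
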